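\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\He{{\mathcal H}}

\begin{document}

\title{Log-concave measures which are singular\\ to all their shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 28C20, 60G30, 60B11, 46G12.

\medskip
\noindent{\bf Key words:} Log-concave measures, admissible shifts, Hellinger integrals, Fisher information.

\medskip
\noindent{\bf Abstract:} On every infinite dimensional separable Banach space we construct a symmetric log-concave probability measure with full support which is singular to each of its non-trivial shifts. This gives a negative answer to the question whether every non-Dirac convex measure has a non-zero direction of continuity or of differentiability. A single compact convex set can carry almost all the mass while each of its other translates is a null set. On a Hilbert space, singularity to all shifts is typical for log-concave measures, in the sense of Baire category.

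\section{Introduction}

Let $\mu$ be a log-concave (or {\it convex}) probability measure on a separable Banach space $E$, and let $\mu_h(B)=\mu(B-h)$ be its shift by $h\in E$. We study the set
\begin{equation}\label{N}
N(\mu)=\{h\in E\;:\;\mu_h \text{ and } \mu \text{ are not mutually singular}\}.
\end{equation}
Our main result is that, whenever $\dim E=\infty$, there is a symmetric log-concave $\mu$ with support $E$ and with $N(\mu)=\{0\}$ (see Theorem \ref{main}). On a Hilbert space most log-concave measures are of this kind, in the sense that they have full support and $N(\mu)=\{0\}$ (see Theorem \ref{generic}).

For a Gaussian measure, $N(\mu)$ is the Cameron--Martin space, and it is determined by the covariance. Log-concave measures share many properties of Gaussian ones, among them zero-one laws and exponential integrability of seminorms (see Borell \cite{Bor}). In finite dimensions such a measure has a density on the affine hull of its support, so that $N(\mu)\ne\{0\}$ unless $\mu$ is a Dirac mass. In infinite dimensions the closest earlier result is an alternative due to Krugova \cite{Kr}: for each $h$, either $\mu$ is Skorohod differentiable along $h$, or $\mu_{th}\perp\mu$ for all $t\neq0$. It leaves the following question, for which we refer to Bogachev's monograph \cite{Bo}:

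\smallskip
{\it Is every non-Dirac log-concave measure differentiable, or at least continuous, along some non-zero vector?}

\smallskip\noindent
By Krugova's theorem this amounts to asking whether $N(\mu)\neq\{0\}$. The answer is positive for product measures, for measures with a density with respect to a Gaussian measure, and for important singular examples such as the law of the Brownian excursion (see \cite{Za}). To the best of our knowledge the general case has remained open. We show that the answer is negative.

The method comes from the study of non-Gaussian product measures. Priola and Zabczyk \cite[Lemma 3.2 and Theorem 3.4]{PZ} treat shifts of products of stable laws by expanding a one dimensional Hellinger integral to second order, with the Fisher information as coefficient, and then applying Kakutani's theorem \cite{Ka}. Earlier results of this type are due to Shepp \cite{She} and Zinn \cite{Zi}. We apply this scheme to {\it conditional} densities of a measure which is formally proportional to
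\begin{equation}\label{formal}
\exp\Big(-\frac12\sum_{j\ge1}x_j^2-\sum_{k\ge1}\sum_{j\in J_k}V_k(x_j-\eta_kx_{\pi(k)})\Big)\,dx .
\end{equation}
Here the $V_k$ are even convex functions, $J_k$ is a block of $m_k$ indices, and $\pi(k)$ is an earlier index.

A block has two effects. First, it detects shifts of the coordinate $x_{\pi(k)}$: it contributes to Kakutani's series a term of order $m_k\eta_k^2h_{\pi(k)}^2$, with a coefficient given by a Fisher information. Second, when it is integrated out, it contracts the law of $x_{\pi(k)}$ through a factor close to $\exp(-\kappa_km_k\eta_k^2x_{\pi(k)}^2/2)$, where $\kappa_k$ is a loss of variance. For quadratic $V_k$ the information cannot be large unless the contraction is large too. For general convex $V_k$ we can make $\kappa_k$ arbitrarily small and keep the Fisher information fixed. Thus Kakutani's series diverges for all $h\ne0$, and yet the measure does not collapse.

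Section 2 fixes the notation and lists the results which we quote. Section 3 is about one dimensional densities, and its main point is a two-sided estimate for Hellinger integrals (Lemma \ref{hell}). In Section 4 we give a meaning to \eqref{formal} on $\R^\infty$. Theorem \ref{crit} is a necessary and sufficient condition for equivalence of shifts. Together with Proposition \ref{cov} it shows that $N(\mu)$ can be any weighted $l^2$ space with weights in $[1,\infty]$, while the covariance of $\mu$ is as close to the identity as we wish. Theorem \ref{set} provides one convex set which detects all shifts at once. It rests on orthogonality of logarithmic derivatives, the tool behind the gradient estimate in \cite[Theorem 4.16]{PZ}. Section 5 passes to Banach and Hilbert spaces and ends with a consequence for the gradient diffusions of Ambrosio, Savar\'e and Zambotti \cite{ASZ}.

\section{Preliminaries}

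The space $\R^\infty=\R^{\N}$ carries the product topology. We write $\|\mu-\nu\|$ for the total variation norm, so two probability measures are mutually singular exactly when $\|\mu-\nu\|=2$. The supremum norm of a function $f$ is $\|f\|_0$, and $C^1_b(E)$ consists of the bounded functions on $E$ with a bounded and continuous derivative. The standard Gaussian density on $\R$ is denoted by $\varphi$.

A Borel probability measure $\mu$ on a separable Banach space, or on $\R^\infty$, is {\it log-concave} if
$$
\mu(tA+(1-t)B)\ge\mu(A)^t\mu(B)^{1-t},\qquad t\in(0,1),
$$
for all compact sets $A,B$. We call $\mu$ {\it totally singular} if $N(\mu)=\{0\}$. It is {\it continuous along} $h$ if $\|\mu_{th}-\mu\|\to0$ as $t\to0$. Differentiability along $h$, in the sense of Fomin or of Skorohod, implies continuity along $h$ (see \cite{Bo}).

We use the following facts from Pr\'ekopa \cite{Pr} and Borell \cite{Bor}. Integrating a log-concave function over some of its variables gives a log-concave function. An absolutely continuous probability measure on $\R^n$ is log-concave if and only if it has a log-concave density. The class of log-concave probability measures is stable under continuous linear maps, convolutions and weak limits.

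The {\it Hellinger integral} of two probability densities $f,g$ on $\R$ is
$$
\He(f,g)=\int_\R\sqrt{fg}\,dy=1-\frac12\|\sqrt f-\sqrt g\|^2_{L^2(\R)} .
$$
Kakutani's theorem was extended to dependent coordinates by Kabanov, Liptser and Shiryaev \cite{KLS} (see also \cite[Chapter VII, \S 6]{Sh}). We need the following case.

\begin{theorem}\label{kak}
Let $P,Q$ be probability measures on $\R^\infty$ whose finite dimensional marginals have strictly positive densities. Let $p_j(\cdot|z)$ and $q_j(\cdot|z)$ be the conditional densities of $z_j$ given $z_1,\dots,z_{j-1}$ under $P$ and $Q$, and set
$$
\Sigma(z)=\sum_{j\ge1}\big(1-\He(p_j(\cdot|z),q_j(\cdot|z))\big).
$$
If $\Sigma<\infty$, $Q$-a.s., then $Q\ll P$. If $\Sigma=\infty$, $Q$-a.s., then $Q\perp P$.
\end{theorem}

\section{One dimensional densities}

In this section $V(y)=cy^{2r}$, where $c>0$ and $r\ge2$ is an integer. For $s\in\R$ we set
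\begin{equation}\label{gs}
Z(s)=\int_\R\varphi(y)e^{-V(y-s)}dy,\qquad g_s(y)=\frac{\varphi(y)e^{-V(y-s)}}{Z(s)} ,
\end{equation}
and we denote by $\E_s$ integration in $y$ against $g_s$. The function $Z$ is smooth, even and log-concave.

\subsection{Variance and Fisher information}

Integration by parts gives $\E_0[(y+V')f]=\E_0f'$ for every polynomial $f$. The choices $f=y$, $f=y^3$ and $f=V'$ yield
\begin{equation}\label{ibp}
\kappa:=1-\E_0y^2=\E_0[yV']>0,\qquad \E_0y^4\le3,\qquad \E_0V''=\kappa+\E_0(V')^2 .
\end{equation}
The number $\kappa=\kappa(V)$ is the loss of variance caused by $V$. The number $\E_0(V')^2$ is the Fisher information of the family $(g_s)$ at $s=0$. The first lemma says that the former does not control the latter.

\begin{lemma}\label{choice}
For every $\epsilon>0$ there is $V$ as above with $\E_0(V')^2=1$ and $\kappa(V)\le\epsilon$.
\end{lemma}

\begin{proof}
Take $a>0$ so large that the standard Gaussian law conditioned on $[-a,a]$ has second moment greater than $1-\epsilon$. Let $U_r(y)=(y/a)^{2r}$. By dominated convergence, $\kappa(U_r)<\epsilon$ for large $r$. On $[a,a+a/r]$ we have $U_r\le e^2$, $U_r'\ge2r/a$ and $\varphi\ge\varphi(2a)$. Since $Z(0)\le1$, for $V=U_r$ we obtain
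$$
\E_0(V')^2\ge \frac{4r}{a}\,e^{-e^2}\varphi(2a).
$$
Fix $r$ such that this exceeds $1$ and $\kappa(U_r)<\epsilon$.

Now let $V=\theta U_r$, with $\theta\in[0,1]$. The quantity $\E_0(V')^2$ is continuous in $\theta$ and vanishes at $\theta=0$, so it equals $1$ for some $\theta\in(0,1)$. The derivative of $\kappa(\theta U_r)$ in $\theta$ is the covariance of $y^2$ and $U_r(y)$ under $g_0$. It is non-negative, because both functions increase with $|y|$. Hence $\kappa(\theta U_r)\le\kappa(U_r)<\epsilon$.
\end{proof}

\begin{lemma}\label{cost}
The function $\zeta(s)=Z(s)/Z(0)$ satisfies
$$
\exp\Big(-\frac{\kappa s^2}{2}-\frac{s^4}{8}\Big)\le\zeta(s)\le1,\qquad s\in\R .
$$
\end{lemma}

\begin{proof}
The upper bound holds because $Z$ is even and log-concave. A change of variable gives
$$
\zeta(s)=e^{-s^2/2}\,\E_0\cosh(sy)\ge e^{-s^2/2}(1+u),\qquad u=(1-\kappa)s^2/2 .
$$
It remains to use $\log(1+u)\ge u-u^2/2$ and $u\le s^2/2$.
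\end{proof}

\subsection{Hellinger integrals of shifts}

In the rest of Section 3 we assume that
\begin{equation}\label{norm}
\E_0(V')^2=1,\qquad\kappa\le1/4 .
\end{equation}
In the next estimate it is essential that the two constants do not depend on $V$ and that $h$ is arbitrary.

\begin{lemma}\label{hell}
There is $s_V>0$ such that, for $|s|,|t|\le s_V$ and all $h\in\R$,
\begin{equation}\label{two}
\frac{(s-t)^2+\min(1,h^2)}{200}\le1-\He\big(g_s,g_t(\cdot-h)\big)\le4\big((s-t)^2+h^2\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\R)$. Set $\Phi(s,h)=\sqrt{g_s(\cdot-h)}$. Locally uniformly in $(s,h)$, the derivatives of $\Phi(s,h)(y)$ in $(s,h)$ up to order two are bounded by a constant times $e^{-y^2/8}$. Hence $\Phi:\R^2\to L^2(\R)$ is of class $C^1$. Since $Z'(0)=0$,
$$
D\Phi(0,0)(\sigma,h)=\tfrac12\big(hy+(h+\sigma)V'(y)\big)\sqrt{g_0(y)} .
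$$
By \eqref{ibp} and \eqref{norm},
$$
4\|D\Phi(0,0)(\sigma,h)\|^2=(1-\kappa)h^2+2\kappa h(h+\sigma)+(h+\sigma)^2 .
$$
The right-hand side lies between $\frac12$ and $\frac54$ times $h^2+(h+\sigma)^2$, and the latter lies between $\frac13$ and $3$ times $\sigma^2+h^2$. Therefore
$$
\tfrac15|(\sigma,h)|\le\|D\Phi(0,0)(\sigma,h)\|\le|(\sigma,h)| .
$$
Choose $\rho\in(0,1]$ so that $D\Phi$ differs from $D\Phi(0,0)$ by at most $1/10$, in operator norm, on $[-\rho,\rho]^2$. Then
\begin{equation}\label{bilip}
\tfrac1{10}|v-v'|\le\|\Phi(v)-\Phi(v')\|\le2|v-v'|,\qquad v,v'\in[-\rho,\rho]^2 .
\end{equation}

We put $s_V=\rho/24$ and let $|s|,|t|\le s_V$. Splitting $h$ into small steps and using the translation invariance of the norm, we get $\|\Phi(t,0)-\Phi(t,h)\|\le2|h|$ for all $h$. So $\|\Phi(s,0)-\Phi(t,h)\|\le2|s-t|+2|h|$, which gives the upper bound in \eqref{two}.

If $|h|\le\rho$, the lower bound follows from \eqref{bilip}. Let $|h|>\rho$ and $b=\min(1,|h|)\ge\rho$. By the Cauchy--Schwarz inequality and $\E_0y^2\le1$,
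$$
|h|=\Big|\int_\R\Big(y-\frac h2\Big)\big(g_0(y-h)-g_0(y)\big)dy\Big|\le\sqrt{4+h^2}\;\|\Phi(0,0)-\Phi(0,h)\| .
$$
Thus $\|\Phi(0,0)-\Phi(0,h)\|\ge b/3$, and
$$
\|\Phi(s,0)-\Phi(t,h)\|\ge b/3-4s_V\ge b/6 .
$$
Since $|s-t|\le b$, the lower bound holds in this case too.
\end{proof}

\subsection{Moments}

The positive part $F=\max(V',0)$ of the logarithmic derivative $\partial_s\log g_s|_{s=0}=V'$ is convex and of class $C^2$. By symmetry, \eqref{ibp} and \eqref{norm},
$$
\E_0F^2=\E_0[FV']=\frac12,\qquad \beta:=\E_0F'=\frac{1+\kappa}{2}\in\Big[\frac12,\frac58\Big].
$$
We introduce three functions of $(y,s)$, each of which is convex:
$$
T_1=y,\qquad T_2=y^2-1+\kappa,\qquad T_3=F(y-s)-\beta y-\E_0F .
$$

\begin{lemma}\label{mom}
After decreasing $s_V$, we have, for $|s|\le s_V$ and some constant $C_V$,
\begin{align}
&|\E_sT_i|\le2\kappa|s|,\qquad \E_sT_i^2\le4,\qquad i=1,2,3,\label{m1}\\
&\E_s(y-\E_sy)^2\ge1-2\kappa,\qquad\E_s(y-\E_sy)^4\le4,\label{m2}\\
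&|\E_sF'(y-s)-\beta|\le C_V|s|,\qquad \E_s(F'(y-s)-\beta)^2\le C_V^2 .\label{m3}
\end{align}
\end{lemma}

\begin{proof}
The substitution $y=z+s$ shows that all these expectations are smooth in $s$. This gives \eqref{m3}. At $s=0$ we have $\E_0T_1^2\le1$, $\E_0T_2^2\le3$ and $\E_0T_3^2\le(2^{-1/2}+\beta)^2<2$, and both inequalities in \eqref{m2} are strict. So \eqref{m2} and the second part of \eqref{m1} follow by continuity. Finally $\E_0T_i=0$, and
$$
\frac{d}{ds}\E_sT_i\Big|_{s=0}=\E_0[T_iV']+\E_0[\partial_sT_i].
$$
For $i=1,2,3$ this equals $\kappa$, $0$ and $\frac12-\beta\kappa-\beta=-(\frac12+\beta)\kappa$, respectively. Each of these numbers is smaller than $2\kappa$ in absolute value.
\end{proof}

\section{Log-concave measures on $\R^\infty$}

Our measure will depend on the following data.

\begin{hypothesis}\label{hyp}
(i) $\lambda$ is a strictly positive log-concave probability density on $\R^n$, $n\ge1$.

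\noindent(ii) $(w_j)_{j\ge1}$ is a sequence in $[0,\infty]$, and $\delta\in(0,1/4)$.
\end{hypothesis}

The most important case is $n=1$, $\lambda=\varphi$ and $w_j=\infty$ for all $j$. General densities $\lambda$ are needed for Theorem \ref{generic}.

\subsection{Construction}

Fix a map $\pi:\N\to\N$ which takes every value infinitely often and satisfies $\pi(k)\le k$. Fix finite numbers $I_k\ge0$ such that
\begin{equation}\label{Ik}
\sum_{k:\,\pi(k)=j}I_k=w_j,\quad j\ge1,\qquad\text{and}\qquad I_k=k^4\ \text{ whenever } w_{\pi(k)}=\infty .
\end{equation}
We define a random sequence $\xi=(\xi_j)$ block by block. Let $n_0=n$ and let $(\xi_1,\dots,\xi_{n})$ have density $\lambda$. Suppose that $\xi_1,\dots,\xi_{n_{k-1}}$ are defined, with $n_{k-1}\ge k$. We make three choices, in this order.

\smallskip\noindent
(a) We take $R_k\ge k$ such that $\P(|\xi_{\pi(k)}|>R_k)\le\delta2^{-k}$.

\smallskip\noindent
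(b) By Lemma \ref{choice} we take $V_k$ satisfying \eqref{norm} and such that $\kappa_k=\kappa(V_k)$ verifies
\begin{equation}\label{b}
\kappa_k\le\delta,\qquad\kappa_kI_kR_k^2\le\delta2^{-k}.
\end{equation}
The objects associated with $V_k$ in Section 3 are denoted by $g^k_s$, $\E^k_s$, $Z_k$, $\zeta_k$, $F_k$, $\beta_k$, $s_k$ and $C_k$.

\smallskip\noindent
(c) We take an integer $m_k\ge1$ so large that, with $\eta_k=\sqrt{I_k/m_k}$,
\begin{equation}\label{c}
2\eta_kR_k\le s_k,\qquad \frac{I_k^2R_k^4}{m_k}\le\delta2^{-k},
\end{equation}
\begin{equation}\label{c2}
C_k^2\,(1+I_kR_k^2)\,(k^2\sqrt{m_k}+I_kR_k^2)\le m_k .
\end{equation}

\smallskip
Set $n_k=n_{k-1}+m_k$ and $J_k=\{n_{k-1}+1,\dots,n_k\}$. Conditionally on $\xi_1,\dots,\xi_{n_{k-1}}$, let the variables $\xi_j$, $j\in J_k$, be independent with density $g^k_s$, where $s=\eta_k\xi_{\pi(k)}$. This completes the induction. We denote by $\nu$ the law of $\xi$ on $\R^\infty$. Its finite dimensional marginals have strictly positive densities.

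Because of the normalizing factors in \eqref{gs}, the measure $\nu$ need not be log-concave. We remove these factors with the weights
$$
W_l(x)=\prod_{k=1}^l\zeta_k(\eta_kx_{\pi(k)})^{m_k},\qquad W=\lim_{l\to\infty}W_l .
$$
By Lemma \ref{cost} the sequence $(W_l)$ is non-increasing and $0\le W\le1$. Let
$$
G_k=\{x:\ |x_{\pi(k)}|\le R_k\},\qquad G=\bigcap_{k\ge1}G_k .
$$
By (a), $\nu(G)\ge1-\delta$, and $\nu$-almost every $x$ belongs to all but finitely many $G_k$. We also write $G_k$ and $G$ for the events $\{\xi\in G_k\}$ and $\{\xi\in G\}$.

\begin{proposition}\label{constr}
Assume Hypothesis \ref{hyp}. Then $W>0$, $\nu$-a.s., and $W\ge e^{-\delta}$ on $G$. The probability measure
\begin{equation}\label{mu}
\mu=\Big(\int W\,d\nu\Big)^{-1}W\nu
\end{equation}
is log-concave and equivalent to $\nu$, and $\|\mu-\nu\|\le4\delta$. If $\lambda$ is even, then $\mu$ and $\nu$ are symmetric.
\end{proposition}

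\begin{proof}
For $x\in G_k$, Lemma \ref{cost}, \eqref{b} and \eqref{c} give
$$
\zeta_k(\eta_kx_{\pi(k)})^{m_k}\ge\exp\Big(-\frac{\kappa_kI_kR_k^2}{2}-\frac{I_k^2R_k^4}{8m_k}\Big)\ge\exp(-\delta2^{-k}).
$$
Every factor of $W$ is strictly positive, so both claims about $W$ follow, and $\mu$ is equivalent to $\nu$. Moreover $a=\int Wd\nu\ge1-2\delta$, and
$$
\|\mu-\nu\|\le\int(W/a-W)\,d\nu+\int(1-W)\,d\nu=2(1-a)\le4\delta .
$$

Since $\zeta_k(s)g^k_s(y)=\varphi(y)e^{-V_k(y-s)}/Z_k(0)$, the marginal of $W_l\,\nu$ on $\R^{n_l}$ has a density proportional to
\begin{equation}\label{dens}
\lambda(x_1,\dots,x_n)\prod_{k=1}^l\prod_{j\in J_k}\varphi(x_j)\exp\big(-V_k(x_j-\eta_kx_{\pi(k)})\big).
\end{equation}
This function is log-concave. Normalize these marginals and regard them as measures on $\R^\infty$, with the remaining coordinates equal to zero. They converge weakly to $\mu$, because $W_l\to W$ in $L^1(\nu)$. Hence $\mu$ is log-concave.

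The last assertion holds since $g^k_{-s}(-y)=g^k_s(y)$ and $W$ is even.
\end{proof}

\subsection{Equivalence and singularity of shifts}

We use the convention $\infty\cdot0=0$.

\begin{theorem}\label{crit}
Assume Hypothesis \ref{hyp}, let $\mu$ be given by \eqref{mu}, and let $h\in\R^\infty$. If
\begin{equation}\label{cond}
\sum_{j\ge1}(1+w_j)h_j^2<\infty,
\end{equation}
then $\mu_h$ and $\mu$ are equivalent. Otherwise they are mutually singular. In particular, if $w_j=\infty$ for all $j$, then $\mu$ is totally singular.
\end{theorem}

\begin{proof}
By Proposition \ref{constr} we may work with $\nu$ instead of $\mu$.

\smallskip\noindent{\it I Step.} Suppose that $h$ is unbounded, so that \eqref{cond} fails. For $j\in J_k$ with $h_j\ne0$, the choice (a) and \eqref{m1} give
$$
\P(|\xi_j|\ge|h_j|/2)\le\delta2^{-k}+16/h_j^2 .
$$
Let $B_j=\{z:|z_j|<|h_j|/2\}$. Along a sequence of indices with $|h_j|\to\infty$ we obtain $\nu(B_j)\to1$ and $\nu_h(B_j)\to0$. Hence $\nu_h\perp\nu$.

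\smallskip\noindent{\it II Step.} Suppose that $h$ is bounded. We apply Theorem \ref{kak} with $P=\nu$ and $Q=\nu_h$. For $j\in J_k$ the conditional densities are
$$
p_j(\cdot|z)=g^k_{s},\qquad q_j(\cdot|z)=g^k_{t}(\cdot-h_j),\qquad s=\eta_kz_{\pi(k)},\quad t=\eta_k(z_{\pi(k)}-h_{\pi(k)}).
$$
For $Q$-almost every $z$ and all large $k$ we have $z-h\in G_k$ and $|h_{\pi(k)}|\le R_k$. Then $|s|,|t|\le s_k$ by \eqref{c}. Also $m_k(s-t)^2=I_kh_{\pi(k)}^2$. For such $k$, Lemma \ref{hell} shows that the contribution $\Sigma_k(z)$ of the block $J_k$ to $\Sigma(z)$ satisfies
$$
\frac1{200}\Big(I_kh^2_{\pi(k)}+\sum_{j\in J_k}\min(1,h_j^2)\Big)\le\Sigma_k(z)\le4\Big(I_kh^2_{\pi(k)}+\sum_{j\in J_k}h_j^2\Big).
$$
By \eqref{Ik}, $\sum_kI_kh^2_{\pi(k)}=\sum_jw_jh_j^2$.

If \eqref{cond} fails, then $\Sigma=\infty$, $Q$-a.s., and $\nu_h\perp\nu$. If \eqref{cond} holds, then $\Sigma<\infty$, $Q$-a.s., and $\nu_h\ll\nu$. The same argument gives $\nu_{-h}\ll\nu$, that is, $\nu\ll\nu_h$.
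\end{proof}

\begin{remark}
Ball \cite{Ba} found convex bodies of volume one in $\R^n$ all of whose projections onto hyperplanes have volume at least $c\sqrt n$. Their uniform measures have large derivatives in every direction. This does not by itself give an example in infinite dimensions, since lower bounds on total variation can be lost in a weak limit. In the construction above the information carried by a block survives the addition of all later blocks.
\end{remark}

\subsection{Covariance}

We record the form of orthogonality which will be used from now on. If $U_j$, $j\in J_k$, are independent, with a common mean $a$ and variances at most $v$, then
\begin{equation}\label{orth}
\E\Big(\sum_{j\in J_k}c_jU_j\Big)^2\le(v+m_ka^2)\sum_{j\in J_k}c_j^2 .
\end{equation}
On $G_k$ the parameter $s=\eta_k\xi_{\pi(k)}$ satisfies $|s|\le s_k$ and, by \eqref{b},
\begin{equation}\label{small}
m_ks^2\le I_kR_k^2,\qquad m_k(2\kappa_ks)^2\le\delta2^{-k}.
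\end{equation}
The next result shows that second moments give no indication of the weights $w_j$.

\begin{proposition}\label{cov}
Assume Hypothesis \ref{hyp} with $n=1$ and $\lambda=\varphi$. Then the marginal of $\mu$ on $\R^d$ has a density $e^{-|x|^2/2}\psi_d(x)$, with $\psi_d$ strictly positive and log-concave. Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{iso}
(1-C\sqrt\delta\,)\,|c|^2\le\int\Big(\sum_{j=1}^dc_jx_j\Big)^2\mu(dx)\le|c|^2,\qquad c\in\R^d,\ d\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $n_l\ge d$. By \eqref{dens} and Pr\'ekopa's theorem, the marginal of $W_l\,\nu$ on $\R^d$ has a density equal to $e^{-|x|^2/2}$ times a log-concave function. These functions decrease with $l$, so their limit is log-concave. The limit is positive almost everywhere, because $W>0$, $\nu$-a.s., and hence it is positive everywhere.

A density of this form has covariance at most the identity, by the Brascamp--Lieb inequality \cite{BL}. Since $\mu$ is symmetric, the upper bound in \eqref{iso} follows.

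For the lower bound let $|c|=1$ and $L=\sum c_j\xi_j$. Let $b_k$ be the conditional mean of $\xi_j$, $j\in J_k$, given the preceding blocks. Define martingale differences
$$
\Delta_1=\xi_1,\qquad\Delta_j=1_{G_k}(\xi_j-b_k),\quad j\in J_k,
$$
and set $M=\sum c_j\Delta_j$. By \eqref{m2}, $\E\Delta_j^2\ge(1-\delta)(1-2\delta)$ and $\E\Delta_j^4\le4$. Hence $\E M^2\ge1-3\delta$, and Burkholder's inequality bounds $\E M^4$ by an absolute constant $C_0$. Therefore
$$
\E[1_GM^2]\ge1-3\delta-\sqrt{C_0\delta}.
$$
On $G$ we have $|L-M|^2\le\sum_km_kb_k^2\le\delta$, by \eqref{m1} and \eqref{small}. Since $d\mu/d\nu\ge e^{-\delta}$ on $G$, the integral in \eqref{iso} is at least $e^{-\delta}\,\E[1_GL^2]\ge1-C\sqrt\delta$.
\end{proof}

\subsection{A convex set with null translates}

In Theorem \ref{crit} the set which separates $\mu$ from $\mu_h$ may depend on $h$. This dependence can be removed.

\begin{theorem}\label{set}
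Assume Hypothesis \ref{hyp}, with $\lambda$ even and $w_j=\infty$ for all $j$. For every $\epsilon>0$ there is a closed, convex and symmetric set $K\subset\R^\infty$ such that
$$
\mu(K)\ge1-\epsilon\qquad\text{and}\qquad\mu(K+h)=0\quad\text{for all } h\neq0 .
$$
\end{theorem}

\begin{proof}
{\it I Step.} Consider the continuous convex functions
\begin{align*}
Q_k(x)&=\sum_{j\in J_k}(x_j^2-1+\kappa_k),\\
S_k(x)&=\sum_{j\in J_k}\big(F_k(x_j-\eta_kx_{\pi(k)})-\beta_kx_j-\E^k_0F_k\big).
\end{align*}
Conditioning on the preceding blocks and using \eqref{m1}, \eqref{orth} and \eqref{small}, we find
\begin{equation}\label{QS}
\E[1_{G_k}Q_k(\xi)^2]\le5m_k,\qquad\E[1_{G_k}S_k(\xi)^2]\le5m_k .
\end{equation}
For $\tau\in\N$ let
$$
K_\tau=\big\{x:\ \max\big(Q_k(x),S_k(x),S_k(-x)\big)\le\tau k\sqrt{m_k}\ \text{ for all }k\ge1\big\}.
$$
These sets are closed, convex and symmetric, and they increase with $\tau$. By \eqref{QS}, the symmetry of $\nu$ and the Borel--Cantelli lemma, $\nu$-almost every $x$ satisfies all but finitely many of the inequalities defining $K_1$. Such an $x$ belongs to some $K_\tau$. Since $\mu\ll\nu$, we can fix $\tau$ with $\mu(K_\tau)\ge1-\epsilon$. We set $K=K_\tau$.

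It remains to prove that $\P(\xi+h\in K)=0$ for every $h\ne0$. By symmetry we may assume that $h_i<0$ for some $i$. From now on $k$ runs over the infinitely many indices with $\pi(k)=i$ and $R_k\ge|h_i|$. Put $a_k^2=\sum_{j\in J_k}h_j^2$. At least one of the next two steps applies.

\smallskip\noindent{\it II Step.} Suppose that $a_k^2>k^2\sqrt{m_k}$ for infinitely many such $k$. We have
$$
Q_k(\xi+h)=Q_k(\xi)+2\sum_{j\in J_k}h_j\xi_j+a_k^2,\qquad \E\Big[1_{G_k}\Big(\sum_{j\in J_k}h_j\xi_j\Big)^2\Big]\le5a_k^2,
$$
where the estimate follows from \eqref{orth} as before. Together with \eqref{QS} and $\P(G_k)\to1$, this shows that $Q_k(\xi+h)/a_k^2\to1$ in probability along these $k$. Consequently
$$
\P(\xi+h\in K)\le\P\big(Q_k(\xi+h)\le\tau k\sqrt{m_k}\big)\to0 .
$$

\smallskip\noindent{\it III Step.} Suppose that $a_k^2\le k^2\sqrt{m_k}$ for infinitely many such $k$. Let $d_j=h_j-\eta_kh_i$ for $j\in J_k$, and
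$$
Y_k=\sum_{j\in J_k}\big(F_k'(\xi_j-\eta_k\xi_i)-\beta_k\big)d_j .
$$
We have $\sum_{j\in J_k}d_j^2\le2(k^2\sqrt{m_k}+I_kR_k^2)$. So \eqref{m3}, \eqref{orth}, \eqref{small} and \eqref{c2} give
$$
\E[1_{G_k}Y_k^2]\le C_k^2(1+I_kR_k^2)\sum_{j\in J_k}d_j^2\le2m_k .
$$
By the convexity of $F_k$,
$$
S_k(\xi+h)-S_k(\xi)\ge\sum_{j\in J_k}\big(F_k'(\xi_j-\eta_k\xi_i)d_j-\beta_kh_j\big)=Y_k+\beta_km_k\eta_k|h_i| .
$$
Here $\beta_k\ge1/2$ and $m_k\eta_k=k^2\sqrt{m_k}$, by \eqref{Ik}. Thus
$$
\frac{S_k(\xi+h)}{\sqrt{m_k}}\ge\frac{S_k(\xi)+Y_k}{\sqrt{m_k}}+\frac{k^2|h_i|}{2},
$$
and the first term on the right is bounded in probability. It follows that
$$
\P(\xi+h\in K)\le\P\big(S_k(\xi+h)\le\tau k\sqrt{m_k}\big)\to0
$$
along these $k$.
\end{proof}

\begin{remark}
The symmetry $x\mapsto-x$ in our examples cannot be replaced by a reflection in one coordinate. Indeed, suppose that the finite dimensional marginals of a measure $\mu$ on $\R^\infty$ have log-concave densities which are even in $x_1$. Let $h=(t,0,0,\dots)$, with $t>0$. Each such density is at least as large as its shift on $\{x_1<t/2\}$, and at most as large on $\{x_1>t/2\}$. Hence $\|\mu_h-\mu\|=2\mu(|x_1|\le t/2)$, which tends to $0$ with $t$.
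\end{remark}

\section{Measures on Banach and Hilbert spaces}

\subsection{Existence of totally singular measures}

We can now answer the question of the Introduction.

\begin{theorem}\label{main}
Let $E$ be an infinite dimensional separable Banach space. There is a symmetric log-concave probability measure $\mu$ on $E$ with the following properties.

\smallskip\noindent(i) The support of $\mu$ is $E$.

\smallskip\noindent(ii) For every $\epsilon>0$ there is a compact, convex and symmetric set $K\subset E$ with $\mu(K)\ge1-\epsilon$ and $\mu(K+h)=0$ for all $h\ne0$.

\smallskip\noindent(iii) $\mu_h\perp\mu$ for every $h\neq0$. More generally, $\mu*\sigma\perp\mu$ for every Borel probability measure $\sigma$ on $E$ with $\sigma(\{0\})=0$.
\end{theorem}

\begin{proof}
Let $\tilde\mu$ be the measure \eqref{mu} for $n=1$, $\lambda=\varphi$, $w_j\equiv\infty$ and $\delta=1/8$. By Markushevich's theorem (see \cite[Section 1.f]{LT}) there is a biorthogonal system $(e_j,e_j^*)$ in $E\times E^*$ such that the $e_j$ span a dense subspace and the $e_j^*$ separate points. We may assume that $|e_j|=1$. By \eqref{iso}, the series
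$$
\Gamma x=\sum_{j\ge1}2^{-j}x_je_j
$$
converges absolutely for $\tilde\mu$-almost every $x$. Let $\mu$ be the image of $\tilde\mu$ under $\Gamma$. It is symmetric. It is also log-concave, being the weak limit of the laws of the partial sums. The map $\Lambda z=(2^je_j^*(z))_{j\ge1}$ from $E$ to $\R^\infty$ is linear, continuous and injective, and it sends $\mu$ to $\tilde\mu$.

\smallskip\noindent(i) Since $\tilde\mu$ is equivalent to the law of $\xi$, it suffices to prove that $\P(|\Gamma\xi-\Gamma h|\le2\epsilon)>0$ for every finitely supported $h\in\R^\infty$ and every $\epsilon\in(0,1)$. Choose $l\ge5+\max_j|h_j|$ with $\sum_{j>n_l}j2^{-j}\le\epsilon$. The event
$$
A=\{|\xi_j-h_j|\le\epsilon\ \text{ for all } j\le n_l\}
$$
has positive probability.

Let $j\in J_k$, with $k>l$. If $A$ holds and $|\xi_i|\le i$ for $n_l<i<j$, then $|\xi_{\pi(k)}|\le k\le R_k$. In that case, by \eqref{m1}, the conditional probability of $|\xi_j|>j$ given $\xi_1,\dots,\xi_{j-1}$ is at most $4/j^2$. Summing over the first index $j$ with $|\xi_j|>j$, we get
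$$
\P\big(|\xi_j|\le j\ \text{ for all }j>n_l\;\big|\;A\big)\ge1-\sum_{j>n_l}4/j^2>0 .
$$
When both events occur, $|\Gamma\xi-\Gamma h|\le2\epsilon$.

\smallskip\noindent(ii) Let $\tilde K$ be given by Theorem \ref{set}, with $\epsilon/2$ in place of $\epsilon$. Take a compact, convex and symmetric set $K_0\subset E$ with $\mu(K_0)\ge1-\epsilon/2$, and put $K=K_0\cap\Lambda^{-1}\tilde K$. Then $\mu(K)\ge1-\epsilon$, and $\mu(K+h)\le\tilde\mu(\tilde K+\Lambda h)=0$ for $h\ne0$.

\smallskip\noindent(iii) A countable union $B$ of sets from (ii) satisfies $\mu(B)=1$ and $\mu(B-h)=0$ for all $h\neq0$. Then $(\mu*\sigma)(B)=\int_E\mu(B-h)\,\sigma(dh)=0$. The choice $\sigma=\delta_h$ gives the first statement.
\end{proof}

\begin{corollary}\label{noibp}
The measure $\mu$ of Theorem \ref{main} is not continuous, and so not Fomin or Skorohod differentiable, along any $h\neq0$. For every $h\ne0$,
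\begin{equation}\label{sup}
\sup\Big\{\int_E\partial_hf\,d\mu\;:\;f\in C_b^1(E),\ \|f\|_0\le1\Big\}=\infty .
\end{equation}
\end{corollary}

\begin{proof}
We have $\|\mu_{th}-\mu\|=2$ for $t\ne0$, which proves the first claim. Suppose that the supremum in \eqref{sup} is $C<\infty$. Applying this bound to the translates of $f$ and integrating, we get $|\int f\,d\mu_{th}-\int f\,d\mu|\le C|t|\,\|f\|_0$ for $f\in C^1_b(E)$. Smooth cylindrical functions suffice to compute the total variation norm, so $\|\mu_{th}-\mu\|\le C|t|$. This is a contradiction.
\end{proof}

\subsection{Typical log-concave measures}

Let $H$ be an infinite dimensional separable Hilbert space. The set $\mathcal L$ of log-concave probability measures on $H$ is weakly closed. It is therefore a Polish space for the topology of weak convergence.

\begin{theorem}\label{generic}
The totally singular measures with support $H$ form a dense $G_\delta$ subset of $\mathcal L$.
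\end{theorem}

\begin{proof}
{\it I Step.} The measures in $\mathcal L$ which are not totally singular form the union of the sets
$$
\mathcal F_k=\{\mu\in\mathcal L:\ \|\mu_h-\mu\|\le2-1/k\ \text{ for some } h \text{ with }|h|\ge1/k\},\qquad k\ge1 .
$$
We check that $\mathcal F_k$ is closed. Let $\mu^i\in\mathcal F_k$, with corresponding vectors $h^i$, and let $\mu^i\to\mu$. By Prokhorov's theorem there is a compact set $K$ with $\mu^i(K)>1-1/(4k)$ for all $i$. If $K$ and $K-h^i$ were disjoint, we would have
$$
\|\mu^i_{h^i}-\mu^i\|\ge2\big(\mu^i(K)-\mu^i(K-h^i)\big)>2-1/k .
$$
So $h^i\in K-K$, and along a subsequence $h^i\to h$, with $|h|\ge1/k$. Then $\mu^i_{h^i}\to\mu_h$ weakly. The total variation distance is weakly lower semicontinuous, and hence $\mu\in\mathcal F_k$.

\smallskip\noindent{\it II Step.} We show that totally singular measures are dense. Fix an orthonormal basis $(e_j)$ of $H$. Project a given element of $\mathcal L$ onto the span of $e_1,\dots,e_n$, and convolve it there with a small non-degenerate Gaussian measure. In this way the problem reduces to approximating a measure with a strictly positive log-concave density $\lambda$ on this span.

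Let $\tilde\mu$ be the measure \eqref{mu} for this $\lambda$, with $w_j\equiv\infty$. By the Borel--Cantelli lemma there are $c_j>0$ such that $\sum c_j|x_j|<\infty$, $\tilde\mu$-a.s. For $t>0$ let $\mu^t\in\mathcal L$ be the image of $\tilde\mu$ under
$$
x\mapsto\sum_{j\le n}x_je_j+t\sum_{j>n}c_jx_je_j .
$$
Rescaled coordinates give a continuous linear injection of $H$ into $\R^\infty$ which sends $\mu^t$ to $\tilde\mu$. So $\mu^t$ is totally singular, by Theorem \ref{crit}. As $t\to0$, the measures $\mu^t$ converge weakly to the marginal of $\tilde\mu$ on the first $n$ coordinates. By Proposition \ref{constr} this marginal is within $4\delta$ of $\lambda\,dx$ in total variation, and $\delta$ is arbitrary.

\smallskip\noindent{\it III Step.} For an open ball $B$ the set $\{\mu\in\mathcal L:\mu(B)>0\}$ is open. It is dense, as one sees by convolving with small non-degenerate Gaussian measures on $H$. We let $B$ run over a countable base and apply Baire's theorem.
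\end{proof}

\subsection{Gradient diffusions}

Let $\mu$ be a log-concave probability measure with support $H$. Ambrosio, Savar\'e and Zambotti \cite{ASZ} proved that the form
$$
\mathcal E(f,g)=\int_H\langle Df,Dg\rangle\,d\mu,\qquad f,g\in C^1_b(H),
$$
is closable in $L^2(\mu)$. They also proved that the semigroup $(P_t)$ of its closure is the transition semigroup of a $\mu$-reversible Markov process $X$. For stochastic heat equations with a convex potential or with reflection, the process is usually described by a weak formulation: for suitable $h$, the coordinate $\langle X_t,h\rangle$ is written as a martingale plus a drift (see, for instance, \cite{Za}). In general no such description with an integrable drift exists.

\begin{proposition}
Let $\mu$ be the measure of Theorem \ref{main} for $E=H$, and let $X_0$ have law $\mu$. There is no $h\ne0$ for which
$$
\langle X_t,h\rangle=\langle X_0,h\rangle+M_t+A_t,\qquad t\in[0,1],
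$$
where $M$ is a martingale in a filtration to which $X$ is adapted, and $A$ has integrable total variation on $[0,1]$.
\end{proposition}

\begin{proof}
Suppose that such a decomposition holds, and let $C$ be the expected total variation of $A$. The function $u=\langle\cdot,h\rangle$ is in $L^2(\mu)$. Smooth truncation shows that it belongs to the domain of the closed form, with $\mathcal E(u,f)=\int\partial_hf\,d\mu$ for $f\in C^1_b(H)$. By stationarity, for every $m\in\N$,
$$
m\|P_{1/m}u-u\|_{L^1(\mu)}=\sum_{i=0}^{m-1}\E\,\Big|\E\big[A_{(i+1)/m}-A_{i/m}\,\big|\,X_{i/m}\big]\Big|\le C .
$$
Hence
$$
\int_H\partial_hf\,d\mu=\lim_{m\to\infty}m\int_H(u-P_{1/m}u)f\,d\mu\le C\|f\|_0,\qquad f\in C_b^1(H),
$$
which contradicts \eqref{sup}.
\end{proof}

\end{document}
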